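\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Der}{\mathbb{D}er}
\newcommand{\db}[1]{\{\!\{#1\}\!\}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Stable cohomology of double Lie algebroids]{Differential calculus and stable cohomology of double Lie algebroids}
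\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Chemla (\cite{Ch}) attached a complex to a finitely generated projective double Lie algebroid over a smooth algebra and mapped it, by the trace, to the complexes of the induced Lie algebroids on representation spaces. We extend this construction to all double Lie algebroids. For a transitive algebroid over a localized path algebra separated by its representations, we then prove that the traces freely generate the invariant cohomology of the $N$-th induced algebroid in degrees at most $2N-c$. The slope $2$ is optimal, and the statement fails without transitivity or without separation.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic zero. The alternating forms on a Lie--Rinehart algebra make up its Chevalley--Eilenberg complex, whose definition needs no finiteness condition (\cite{Ri}). Depending on the Lie--Rinehart algebra, this complex computes Lie algebra cohomology, de Rham cohomology or Poisson cohomology.

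Over an associative algebra $A$, the corresponding objects are the double Lie algebroids of Van den Bergh (\cite{VdB2}). Such an algebroid $\LL$ induces a Lie algebroid $\LL_\beta$ on the representation space $\Rep_\beta A$, for every dimension vector $\beta$. Assuming $A$ smooth and $\LL$ finitely generated projective, Chemla (\cite{Ch}) constructed a complex $DR(\LL)$, gave a formula for its differential, and proved that the trace is a morphism from $DR(\LL)$ to the complex of $\LL_\beta$. Fairon and Valeri (\cite{FV}) removed these assumptions for the algebroid of a double Poisson algebra; see also \cite{XB} for double Lie algebras.

These results do not say how much of the cohomology of $\LL_\beta$ is seen by the trace. For $A=k$ the answer is the theorem of Loday--Quillen and Tsygan (\cite{LQ}, \cite{Ts}). The de Rham complex of $k[t,t^{-1}]$ is treated in \cite{VdB2}. Berest and Ramadoss (\cite{BR}) showed by invariant theory that, for an augmented differential graded algebra, the algebra generated by traces becomes free in the limit of infinite dimension. In general this gives no stable range in terms of the cohomological degree, because Cayley--Hamilton relations already occur in degree $0$. For localizations of free algebras, the first cohomology group of large representation spaces is determined by the irreducibility theorem of Helton, Klep and Vol\v ci\v c (\cite{HKV}). A related theory in degree one is due to Pascoe (\cite{Pa}).

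We first construct $DR(\LL)$ and the trace morphism with no hypothesis on $A$ or $\LL$ (Theorem \ref{calculus}). Our main result, Theorem \ref{main}, turns this morphism into an isomorphism. Let $k=\mathbb C$. Let $A$ be a universal localization of a path algebra at finitely many maps, and assume that its representations of dimensions $N\alpha$, $N\geq1$, separate its elements. Let $\LL$ be finitely generated projective with surjective anchor. We prove that there is an explicit constant $c$ such that
$$\Tr:\ \Sym\big(H^{>0}(DR(\LL))\big)\longrightarrow H(\LL_{N\alpha})^{GL_{N\alpha}}$$
is bijective in degrees at most $2N-c$. This covers the three basic examples of \cite{Ch}: cyclic cohomology, Karoubi--de Rham cohomology and, in the non-degenerate case, double Poisson cohomology. The proof rests on three other results. We compute the stable integral cohomology of the set where given linear pencils are invertible (Theorem \ref{pencils}). We compute the Karoubi--de Rham cohomology of $A$ (Theorem \ref{karoubi}). Finally we determine the structure of transitive double Lie algebroids (Theorem \ref{structure}).

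The last section shows that the slope $2$ cannot be raised, that $c$ must depend on $A$, and that the comparison is false for general double Lie algebroids and for general smooth algebras. We leave open whether it holds, for transitive $\LL$, over every smooth algebra which is separated by its representations and has connected representation spaces.

\medskip
{\bf Convention:}

We set $B=\bigoplus_{i\in I}ke_i$, where the $e_i$ are finitely many orthogonal idempotents, and $A$ is a $B$-algebra. We omit summation signs in tensors and write $(x\otimes y)^\circ=y\otimes x$. For a graded algebra $T$ we put $T_\natural=T/[T,T]$, and $\Sym$ denotes the free graded commutative algebra. We write $\Omega^1_BA=\ker(A\otimes_BA\to A)$, $da=1\otimes a-a\otimes 1$, $\Omega_BA=T_A\Omega^1_BA$ and $DR_BA=(\Omega_BA)_\natural$. Recall that $H(\Omega_BA)=B$ when $B\to A$ is injective. From Section \ref{sec:pencils} on, $k=\mathbb C$.

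\section{Definitions and generalities}

The definitions in this section are those of \cite{VdB1}, \cite{VdB2} and \cite{Ch}. The space $\Der_BA$ of $B$-linear derivations $D:A\to A\otimes A$, for the outer structure, is a bimodule for $(aDb)(x)=D(x)'b\otimes aD(x)''$.

\begin{definition}
A double Lie algebroid over $A$ is an $A$-bimodule $\LL$ with a bimodule map $\LL\to\Der_BA$, called the anchor, and a bracket $\LL\otimes\LL\to\LL\otimes A\oplus A\otimes\LL$ such that
$$\db{D,a\Delta b}=D(a)\Delta b+a\db{D,\Delta}b+a\Delta D(b).$$
The bracket, extended to $A\oplus\LL$ by $\db{a,b}=0$ and $\db{D,a}=-\db{a,D}^\circ=D(a)$, must satisfy $\db{x,y}=-\db{y,x}^\circ$ and the double Jacobi identity. We call $\LL$ transitive if its anchor is onto.
\end{definition}

Let $\db{D,\Delta}_l=F\otimes f$ be the component of the bracket in $\LL\otimes A$. The axioms give
\begin{equation}\label{rules}
\begin{aligned}
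\db{D,a\Delta}_l&=aF\otimes f,&\db{D,\Delta b}_l&=F\otimes fb+\Delta D(b)'\otimes D(b)'',\\
\db{Db,\Delta}_l&=Fb\otimes f,&\db{aD,\Delta}_l&=F\otimes af-\Delta(a)''D\otimes\Delta(a)'.
\end{aligned}
\end{equation}

Let $T$ be a graded $B$-algebra and $\beta\in\mathbb N^I$. We denote by $T_\beta$ the graded commutative algebra generated by the entries $t_{pq}$ of a universal matrix representation of $T$ in which the $e_i$ are the standard projectors of ranks $\beta_i$. It carries an action of $GL_\beta=\prod GL_{\beta_i}$ and inherits any $B$-linear differential of $T$. Thus $A_\beta$ is the coordinate ring of $\Rep_\beta A$, and $(\Omega_BA)_\beta$ is its de Rham complex. The part $\LL_\beta$ of degree one of $(T_A\LL)_\beta$ is a Lie--Rinehart algebra over $A_\beta$, with anchor and bracket given by
\begin{equation}\label{matrix}
[x_{uv},y_{pq}]=\db{x,y}'_{pv}\,\db{x,y}''_{uq},\qquad x,y\in A\oplus\LL.
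\end{equation}
We write $CE(\LL_\beta)$ for its complex of alternating $A_\beta$-multilinear forms, and $H(\LL_\beta)$ for its cohomology.

\begin{lemma}\label{free}
Let $S$ be a finite product of copies of $k$. Let $T_1\supset S$ be a non-negatively graded dg $S$-algebra, and let $T_2=T_S(U)$ be a dg $S$-algebra with $U$ in degree one. If $H(T_1)=S$ or $H(T_2)=S$, then
$$(T_1)_\natural\oplus(T_2)^{>0}_\natural\longrightarrow(T_1*_ST_2)_\natural$$
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Write $T_i=S\oplus\bar T_i$ as complexes of $S$-bimodules. The map is injective. Its cokernel is the sum, over $m\geq1$, of the coinvariants of $S$ and $\mathbb Z/m$ in $(\bar T_1\otimes_S\bar T_2)^{\otimes_Sm}$. These operations are exact and one of the $\bar T_i$ is acyclic.
\end{proof}

\section{Differential calculus}

In this section $A$ and $\LL$ are arbitrary.

\medskip
{\bf The differential}

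Let $\Omega^n(\LL)$ be the space of linear maps $\psi=\psi^0\otimes\dots\otimes\psi^n:\LL^{\otimes n}\to A^{\otimes n+1}$ with the following property:
\begin{equation}\label{linear}
\text{replacing $D_i$ by $aD_ib$ replaces $\psi^{i-1}$ by $\psi^{i-1}b$ and $\psi^i$ by $a\psi^i$.}
\end{equation}
Multiplying the last factor of one form by the first factor of another makes $\Omega(\LL)$ a graded algebra. We define two operations that add one argument.
\begin{itemize}
\item $\rho_i\psi$ is obtained by applying $D_i$ to the factor $\psi^{i-1}$ of $\psi(D_1,\dots,\widehat{D_i},\dots,D_{n+1})$.
\item $\lambda_i\psi$ is obtained by inserting $f$ as a new factor after the factor $\psi^{i-1}$ of $\psi(\dots,D_{i-1},F,D_{i+2},\dots)$, where $\db{D_i,D_{i+1}}_l=F\otimes f$.
\end{itemize}
We set
$$d\psi=\sum_{i=1}^{n+1}(-1)^{i-1}\rho_i\psi+\sum_{i=1}^n(-1)^i\lambda_i\psi .$$

Let $\tau$ be the cyclic permutation of tensor factors. For $\phi=\phi^0\otimes\dots\otimes\phi^{n-1}:\LL^{\otimes n}\to A^{\otimes n}$ put $\cN\phi=\sum_{i=0}^{n-1}(-1)^{(n-1)i}\tau^i\phi\tau^{-i}$. For $n\geq1$, let $DR^n(\LL)$ consist of the maps $\phi$ which satisfy \eqref{linear}, with superscripts read modulo $n$, and $\tau\phi\tau^{-1}=(-1)^{n-1}\phi$. Let $DR^0(\LL)=A_\natural$. We set
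$$d\bar a(D)=D(a)''D(a)',\qquad d\phi=\cN(\rho_1\phi-\lambda_1\phi).$$
Define $\pi:\Omega(\LL)\to DR(\LL)$ by $\pi a=\bar a$ and $\pi\psi=\cN(\psi^n\psi^0\otimes\psi^1\otimes\dots\otimes\psi^{n-1})$. Finally, for generators $\xi_i=(D_i)_{u_iv_i}$, put
\begin{align*}
\tilde\psi_{pq}(\xi_1,\dots,\xi_n)&=\psi^0_{pv_1}\psi^1_{u_1v_2}\cdots\psi^n_{u_nq},&\psi_{pq}&=\Alt\tilde\psi_{pq},\\
\tilde\phi(\xi_1,\dots,\xi_n)&=\phi^0_{u_nv_1}\phi^1_{u_1v_2}\cdots\phi^{n-1}_{u_{n-1}v_n},&\Tr\phi&=\tfrac1n\Alt\tilde\phi,
\end{align*}
where $\Alt$ is the signed sum over all permutations of the $\xi_i$. In degree $0$, $\Tr\bar a=\sum_pa_{pp}$.

\begin{theorem}\label{calculus}
Let $\LL$ be any double Lie algebroid over any $B$-algebra $A$.

1) $\Omega(\LL)$ is a dg algebra, $DR(\LL)$ is a complex, and $\pi$ is a morphism of complexes.

2) For every $\beta$, the map $\psi\mapsto(\psi_{pq})$ is a morphism of dg algebras from $\Omega(\LL)$ to matrices over $CE(\LL_\beta)$. The map $\Tr:DR(\LL)\to CE(\LL_\beta)^{GL_\beta}$ is a morphism of complexes, and $\Tr\pi\psi=\sum_p\psi_{pp}$.
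\end{theorem}

\begin{remark}
The formulas for $d$ come from \cite{Ch}. If $\LL$ is finitely generated projective, then $\Omega(\LL)=T_A(\LL^*)$ with $\LL^*=\Omega^1(\LL)$, the map $\pi$ identifies $\Omega(\LL)_\natural$ with $DR(\LL)$, and $CE(\LL_\beta)=\Omega(\LL)_\beta$ (see \cite{VdB1}, \cite{Ch}). So we recover the complexes of \cite{Ch}. The algebroid $\Omega^1_BA$ of a double Poisson algebra is treated in \cite{FV}.
\end{remark}

\begin{proof}
We check that $d\psi$ satisfies \eqref{linear}. Replace $D_i$ by $aD_i$. By \eqref{rules}, only $\rho_{i+1}\psi$ and $\lambda_i\psi$ produce unwanted terms. These are opposite: they are obtained from $\pm\psi(\dots,\widehat{D_{i+1}},\dots)$ by replacing $\psi^i$ with $D_{i+1}(a)'\otimes D_{i+1}(a)''\psi^i$. Since $\rho_{i+1}$ and $\lambda_i$ have the same sign in $d$, they cancel. Now replace $D_i$ by $D_ib$. Then $\rho_{i-1}\psi$ and $\lambda_{i-1}\psi$ produce the same unwanted term, in which $\psi^{i-2}$ becomes $\psi^{i-2}D_{i-1}(b)'\otimes D_{i-1}(b)''$, and they have opposite signs in $d$. The same cancellations, read cyclically, apply to $d\phi$.

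The Leibniz rule for $d$ follows from that of the anchor. The sums $d\pi\psi$ and $\pi d\psi$ agree term by term up to signed rotations, which $\cN$ absorbs. Here the terms $\rho_1\psi$ and $\rho_{n+1}\psi$ arise together, from the anchor applied to $\psi^n\psi^0$.

The algebra $A$ may have no representations, so we prove $d^2=0$ with an auxiliary Lie--Rinehart algebra. The bracket makes the free algebra on the \emph{vector space} $A\oplus\LL$ a double Poisson algebra. Hence, by \cite{VdB1}, \eqref{matrix} defines a Poisson bracket on the polynomial algebra in symbols $a_{pq}$, $D_{pq}$, $0\leq p,q<N$, subject only to linearity in $a$ and $D$. Its parts $\mathcal O$ and $\mathfrak g$ of degrees $0$ and $1$ in $\LL$ form a Lie--Rinehart algebra. The formulas above define $\mathcal O$-multilinear forms $\psi_{pq}$ and $\Tr\phi$ on $\mathfrak g$.

Put $D_{uv}\circ\Delta_{pq}=F_{pv}f_{uq}$, so that $[\xi,\eta]=\xi\circ\eta-\eta\circ\xi$ on generators. By definition,
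$$\widetilde{(\lambda_i\psi)}_{pq}(\xi_1,\dots,\xi_{n+1})=\tilde\psi_{pq}(\dots,\xi_i\circ\xi_{i+1},\dots),$$
and $\widetilde{(\rho_i\psi)}_{pq}$ is obtained by letting $\xi_i$ act on the factor $\psi^{i-1}$ of $\tilde\psi_{pq}(\dots,\widehat{\xi_i},\dots)$. After applying $\Alt$, the two sums in $d\psi$ therefore become
$$\sum_j(-1)^{j-1}\xi_j\,\psi_{pq}(\dots,\widehat{\xi_j},\dots)\quad\text{and}\quad\sum_{j<l}(-1)^{j+l}\psi_{pq}([\xi_j,\xi_l],\dots).$$
So $(d\psi)_{pq}=d_{CE}\psi_{pq}$. Similarly $\Tr d\phi=d_{CE}\Tr\phi$ for $n\geq1$, because by cyclic antisymmetry the $n$ factors, and the $n$ arguments, contribute equally.

For $N>n$ these forms determine $\psi$ and $\phi$. Indeed, take $u_i=i$, $v_i=i-1$ and set the off-diagonal symbols of $\mathcal O$ to zero. Then $\psi_{0n}(\xi_1,\dots,\xi_n)$ becomes $\psi^0_{00}\psi^1_{11}\cdots\psi^n_{nn}$, which determines the tensor. For $\phi$, take the same indices modulo $n$. Hence $d^2=0$ on $\Omega(\LL)$ and on $DR^{>0}(\LL)$, and $d^2\bar a=\pi d^2a=0$.

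By \eqref{linear}, the forms $\psi_{pq}$ and $\Tr\phi$ respect the relations $(aDb)_{uv}=\sum a_{uu'}D_{u'v'}b_{v'v}$. So they descend to the quotient $(A_\beta,\LL_\beta)$ of $(\mathcal O,\mathfrak g)$. There, multiplicativity, invariance and the formula for $\Tr\pi\psi$ follow directly from the definitions. The last formula also gives $\Tr d\bar a=d_{CE}\Tr\bar a$.
\end{proof}

{\bf The contraction and the Lie derivative}

Let $\Omega^{m,n}(\LL)$ be the space of maps $\LL^{\otimes m}\otimes\LL^{\otimes n}\to A^{\otimes m+1}\otimes A^{\otimes n+1}$ which satisfy \eqref{linear} in each group of arguments. It carries the differential $d\otimes1+(-1)^m1\otimes d$, and its elements $\chi$ define forms $\chi_{pq,p'q'}$ as above. For $D\in\LL$ and $\psi\in\Omega^n(\LL)$ put
$$i_D\psi=\sum_i(-1)^{i-1}\psi(\dots,D,\dots)\in\bigoplus_i\Omega^{i-1,n-i}(\LL),\qquad L_D=di_D+i_Dd,$$
with $D$ in the $i$-th place. Then $(i_D\psi)_{pv,uq}$ is the contraction of $\psi_{pq}$ by $D_{uv}$. By the computation above, $(L_D\psi)_{pv,uq}$ is its Lie derivative along $D_{uv}$.

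\section{Linear pencils}\label{sec:pencils}

Let $Q$ be a finite quiver with vertex set $I$, and let $V$ be the $B$-bimodule spanned by its arrows, so that $kQ=T_BV$. Fix $\alpha\in\mathbb Z_{>0}^I$ and put $\beta=N\alpha$.

A \emph{pencil} $L$ consists of finite-dimensional $I$-graded spaces $K$, $K'$ and of a linear map $L_x:K_j\to K'_i$ for each vertex or arrow $x=e_ixe_j$. We also regard it as the map $\sum L_x\otimes x:K\otimes_BkQ\to K'\otimes_BkQ$. Pencils are the representations of a bipartite quiver, so they form a hereditary abelian category. Put
$$\delta(L)=\sum_i\alpha_i(\dim K'_i-\dim K_i).$$
As in \cite{Ki}, $L$ is \emph{semistable} if $\delta(L)=0$ and $\delta\geq0$ on its subpencils. Semistable pencils form an abelian subcategory closed under extensions, whose simple objects are called \emph{stable}.

Let $E$ be the vector space of families $X=(X_x)$, with an arbitrary linear map $X_x:k^{\beta_j}\to k^{\beta_i}$ for each vertex or arrow $x=e_ixe_j$. Write $K(\beta)=\bigoplus K_i\otimes k^{\beta_i}$ and $L(X)=\sum L_x\otimes X_x:K(\beta)\to K'(\beta)$.

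\begin{theorem}\label{pencils}
Let $L^1,\dots,L^s$ be pairwise non-isomorphic stable pencils and $n=\sum_j\dim K^j$. Consider the linear map
$$\ell:E\to F=\prod_j\Hom\big(K^j(\beta),K'^j(\beta)\big),\qquad X\mapsto(L^j(X))_j,$$
and the open set $F^\times\subset F$ of tuples of isomorphisms. Then
$$H^p(F^\times,\mathbb Z)\longrightarrow H^p(\ell^{-1}F^\times,\mathbb Z)$$
is bijective for $p\leq2N-\frac32n^4-2$.
\end{theorem}

\begin{remark}
For $p=1$ this says that the determinants of the $L^j(X)$ are distinct irreducible polynomials for large $N$. For monic pencils over a free algebra, this is proved in \cite{HKV}. The idea of resolving the determinantal locus by subspaces of the kernel goes back to Vassiliev (\cite{Va}).
\end{remark}

For $r\in\mathbb N^s$ let $|r|$ be the Euclidean norm. Let $G_r$ be the variety of tuples $Z$ of subspaces $Z_j\subset K^j(\beta)$ of dimensions $r_j$; we only consider those $r$ for which it is not empty. To $Z$ we attach the pencil $\mathsf L=\bigoplus Z_j^*\otimes L^j$, with spaces $\mathsf K$ and $\mathsf K'$. Note that $\dim\mathsf K\leq n|r|$. The inclusions of the $Z_j$ define a vector $v\in\mathsf K(\beta)$. Let $W\subset\mathsf K$ be the smallest graded subspace with $v\in W(\beta)$, and let $W'=\sum_x\mathsf L_xW$. We call $Z$ \emph{free} if $W=\mathsf K$. A tuple contained in a free tuple is free. We write $\ker\ell(X)$ for the tuple of kernels of the $L^j(X)$.

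\begin{lemma}\label{support}
The condition $Z\subset\ker\ell(X)$ defines a linear subspace of $E$ of codimension $\dim W'(\beta)$. If $Z$ is free, then $E\to\bigoplus\Hom(Z_j,K'^j(\beta))$ is onto. If $Z$ is not free, then $\dim W'(\beta)\geq\dim W(\beta)+N$.
\end{lemma}

\begin{proof}
The condition reads $\mathsf L(X)v=0$. Write $v=\sum w_p\otimes u_p$, where $(w_p)$ is a homogeneous basis of $W$. By minimality of $W$, the $u_p$ are linearly independent. So the vectors $X_xu_p$ can be chosen freely, and $X\mapsto\mathsf L(X)v$ has image $W'(\beta)$.

If $W=\mathsf K$, semistability forces $W'=\mathsf K'$. In general $\dim W'(\beta)-\dim W(\beta)=N\delta(W,W')\geq0$. Suppose that $\delta(W,W')=0$. Then $(W,W')$ is a subobject of the semisimple object $\mathsf L$ of the semistable category, so it equals $\bigoplus Y_j\otimes L^j$ with $Y_j\subset Z_j^*$. Since $Z_j\to K^j(\beta)$ is injective, $Y_j=Z_j^*$ and $Z$ is free.
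\end{proof}

Let $E^\circ$ be the set of $X$ for which $\ker\ell(X)$ is free. It is open, because the non-free tuples form a closed subset of the projective variety $G_r$. By Lemma \ref{support}, the pairs $(Z,X)$ with $Z\in G_r$ free and $Z\subset\ker\ell(X)$ form a vector bundle $\tilde E_r$ over the free locus of $G_r$. Its total space has dimension $\dim E-|r|^2$. Let $\tilde E_r^\circ$ be the open subset where $X\in E^\circ$.

\begin{lemma}\label{codim}
The complement of the free locus in $G_r$, and the complement of $\tilde E_r^\circ$ in $\tilde E_r$, have codimension at least $\kappa_r=N-n^2|r|-n^4/4$.
\end{lemma}

\begin{proof}
A tuple is not free when one of the maps $(k^{\beta_i})^*\to\mathsf K_i$ given by $v$ is not onto. This has codimension at least $N-n|r|+1$.

Let $(Z,X)\in\tilde E_r\setminus\tilde E_r^\circ$. Enlarge $Z$ inside $\ker\ell(X)$, one vector at a time, and stop at the first tuple $Z'\in G_{r+t}$ which is not free. The space $W$ of $Z'$ maps onto the space $\mathsf K$ of the preceding tuple, so it has codimension at most $n$.

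We count the triples $(Z,Z',X)$. Choose bases of the $Z'_j$. Then $W$ varies in a family of dimension at most $n^2|r+t|$. For fixed $W$, the pairs $(v,X)$ form a set of dimension at most $\dim E-N$, by Lemma \ref{support}. Forgetting the bases removes $|r+t|^2$ parameters, and choosing $Z\subset Z'$ adds $\langle r,t\rangle$. So the codimension in $\tilde E_r$ is at least
$$N-n^2|r+t|+|r+t|^2-\langle r,t\rangle-|r|^2\ \geq\ N-n^2|r|-n^2|t|+|t|^2\ \geq\ \kappa_r.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencils}]
For a continuous map $f$, let $h(f)\in\mathbb N\cup\{\infty\}$ be the first degree in which the relative integral cohomology of $f$ is not zero. Then $f^*$ is bijective in degrees at most $h(f)-2$, and $h(fg)\geq\min(h(f),h(g))$. In a smooth variety, the inclusion of the complement of a closed subvariety of codimension $\geq\kappa$ has $h\geq2\kappa$.

Let $F_r\subset F$ be the set where the kernels have dimensions $r_j$. It is smooth of codimension $|r|^2$, with normal space $\bigoplus\Hom(\ker,\operatorname{coker})$. By Lemma \ref{support}, the restriction of $\ell$ to $E^\circ$ is transverse to every $F_r$. Put $h_r=h(E^\circ\cap\ell^{-1}F_r\to F_r)$. We have to bound $h_0$ from below.

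Let $\tilde F_r$ be the set of pairs $(Z,g)\in G_r\times F$ with $Z\subset\ker g$. It is a vector bundle over $G_r$, so Lemma \ref{codim} gives
$$h(\tilde E_r^\circ\to\tilde F_r)\geq2\kappa_r.$$
Stratify $\tilde F_r$ by the preimages of the $F_{r'}$, where $r'\geq r$ componentwise. The open stratum is $F_r$. The stratum of index $r'$ is a product of Grassmann bundles over $F_{r'}$, and has codimension $q=\langle r',r'-r\rangle$. Since $\tilde E_r^\circ=E^\circ\times_F\tilde F_r$, the scheme-theoretic preimage of this stratum is the pull-back of these bundles to $E^\circ\cap\ell^{-1}F_{r'}$. It is smooth of codimension $q$, so $\tilde E_r^\circ\to\tilde F_r$ is transverse to the stratum. By the Leray--Hirsch theorem, the map between the two strata has $h\geq h_{r'}$.

Remove the strata with $r'\neq r$ one at a time, always taking a closed one. The Thom--Gysin sequence is natural for transverse maps, so
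$$h_r\geq\min\Big(2\kappa_r,\ \min_{r'>r}\big(h_{r'}+2\langle r',r'-r\rangle-1\big)\Big).$$
Now $2\langle r',r'-r\rangle-1=|r'|^2-|r|^2+|r'-r|^2-1\geq|r'|^2-|r|^2$, and $2\kappa_r+|r|^2\geq2N-\frac32n^4$. By descending induction, $h_r+|r|^2\geq2N-\frac32n^4$ for all $r$. The case $r=0$ is the theorem.
\end{proof}

\section{Localized path algebras}

By a \emph{localization} of $kQ$ we mean its universal localization at finitely many maps between finitely generated projective modules (\cite{Sc}). By Higman's linearization, it has the form $A=kQ[L^{-1}]$ for a pencil $L$. The space $\Rep_\beta A$ is the open subset of $\Rep_\beta kQ$ where $L$ is invertible. Derivations extend uniquely from $kQ$ to $A$, so
\begin{equation}\label{coord}
\Omega^1_BA=A\otimes_BV\otimes_BA,\qquad dx=1\otimes x\otimes1,
\end{equation}
and $A$ is smooth.

\begin{definition}
The algebra $A$ is $\alpha$-separated if $A\neq0$ and every non-zero element of $A$ is non-zero in some representation of dimension $N\alpha$, $N\geq1$.
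\end{definition}

The $1\times1$ matrices $e_i$ are stable pencils. We will see that the $\alpha$-separated localizations are exactly the algebras
\begin{equation}\label{stable}
A=kQ[(L^1)^{-1},\dots,(L^s)^{-1}],
\end{equation}
where the $L^j$ are stable, pairwise non-isomorphic, and not isomorphic to any $e_i$. For such an algebra we put
$$\theta_j=(L^j)^{-1}dL^j,\qquad c_A=\tfrac32\Big(|I|+\sum_j\dim K^j\Big)^4+2.$$
The elements $\tr\theta_j^{2m-1}$ of $DR_BA$ are closed. We denote by $\cW(A)$ the category of pencils which become invertible over $A$.

\begin{lemma}\label{rep}
Let $A$ be as in \eqref{stable}.

1) In degrees at most $2N-c_A$, the algebra $H(\Rep_{N\alpha}A,k)$ is freely generated by the traces of the $\theta_j^{2m-1}$, $1\leq j\leq s$, $m\geq1$. In particular $\Rep_{N\alpha}A$ is not empty for large $N$.

2) $\cW(A)$ consists of the semistable pencils whose stable factors are among the $e_i$ and the $L^j$.
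\end{lemma}

\begin{proof}
Apply Theorem \ref{pencils} to the family formed by the $e_i$ and the $L^j$. Left multiplication by $GL_\beta$ identifies $\ell^{-1}F^\times\to F^\times$ with the product of the identity of $GL_\beta$ and a map $\Rep_\beta A\to\prod_jGL_{m_j}$, where $m_j=\dim K^j(\beta)\geq N$. The cohomology of $GL_{m_j}$ is the exterior algebra on the forms $\tr(g^{-1}dg)^{2m-1}$, $m\leq m_j$. This gives 1).

If $L\in\cW(A)$, then $L(X)$ is bijective for every representation $X$ of dimension $N\alpha$. Restricting $L(X)$ to subpencils shows that $L$ is semistable and that its stable factors are invertible at $X$. If one of these factors were not in our family, adding it would raise the first Betti number for large $N$ without changing $\Rep_{N\alpha}A$. Conversely, $\cW(A)$ is closed under extensions.
\end{proof}

Now let $A\supset B$ be any algebra with a morphism $kQ\to A$ satisfying \eqref{coord}. Put $C=A\otimes_BV=A\,dV$. Then $\Omega^p_BA=C^{\otimes_Bp}\otimes_BA$ and $dC\subset C\otimes_BC$. Hence $T_B(C)$ is a dg subalgebra of $\Omega_BA$, and
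\begin{equation}\label{connes}
DR_B^{>0}A=T_B(C)^{>0}_\natural.
\end{equation}
Identify $C\otimes_BC$ with $\bigoplus Ce_i\otimes e_iC$. The space $C^+=B\oplus C$ is a coalgebra in which the $e_i$ are grouplike and $z\in e_iCe_j$ has coproduct $e_i\otimes z+z\otimes e_j-dz$. A finite-dimensional comodule is an $I$-graded space $K$ with a matrix $\theta:K\to K\otimes_BC$ such that $d\theta+\theta^2=0$. This is a version of Voiculescu's coalgebra of the free difference quotient, whose corepresentations he related to resolvents (\cite{Vo}).

\begin{lemma}\label{equiv}
The functor $L\mapsto(K,L^{-1}dL)$ is an exact equivalence from $\cW(A)$ to the category of finite-dimensional $C^+$-comodules.
\end{lemma}

\begin{proof}
If $f$ intertwines $L^{-1}dL$ and $\tilde L^{-1}d\tilde L$, then $d(\tilde LfL^{-1})=0$, so $\tilde LfL^{-1}$ has entries in $B$. Hence the functor is fully faithful.

Given $(K,\theta)$, the connection $\nabla=d+\theta$ on $M=K\otimes_BA$ is flat. Regard it as a map $M\to M\otimes_BA$ and put $K'=\ker\nabla$. The map $\sigma(m)=m\otimes1+\nabla m$ is $A$-linear, and flatness means that $(\nabla\otimes1)\sigma=0$. So $\sigma$ takes values in $K'\otimes_BA$ and is inverse to the multiplication. This is the usual descent isomorphism
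\begin{equation}\label{descent}
M\simeq(\ker\nabla)\otimes_BA.
\end{equation}
As $M$ is finitely generated, $K'$ is finite-dimensional. The matrix $L$ of $\sigma$ satisfies $dL=L\theta$, so each of its entries $a$ satisfies $da=\sum a_x\,dx$. Applying $d$ gives $da_x=0$. Hence $a_x\in B$, $a\in B+V$, and $L$ is a pencil. Finally, since $A$ is faithfully flat over $B$, a sequence in $\cW(A)$ is exact on the spaces $K$ if and only if it is exact on the spaces $K'$.
\end{proof}

\begin{proposition}\label{separated}
A localization of $kQ$ is $\alpha$-separated if and only if it has the form \eqref{stable}.
\end{proposition}

\begin{proof}
Let $A=kQ[L^{-1}]$ be $\alpha$-separated. Then $L$ is semistable, so it is block triangular with stable diagonal blocks. The inverse $L^{-1}$ is block triangular in every representation of dimension $N\alpha$, hence over $A$. So the diagonal blocks are invertible over $A$, and $A$ has the form \eqref{stable}.

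Conversely, let $A$ be as in \eqref{stable}. Let $\mathfrak a$ be the common kernel of its representations of dimensions $N\alpha$, and let $\bar A=A/\mathfrak a$. We have $B\subset\bar A$. If $X$, $Y$ are two such representations and $Z$ is arbitrary, then $\left(\begin{smallmatrix}X&Z\\0&Y\end{smallmatrix}\right)$ is another one. In it, the upper right corner of $a\in A$ is the value of $da$ at $(X,Z,Y)$. Hence $d\mathfrak a$ vanishes in $\bar A\otimes_BV\otimes_B\bar A$, and $\bar A$ satisfies \eqref{coord}.

The proof of Lemma \ref{rep} gives $\cW(\bar A)=\cW(A)$. A coalgebra is determined by its finite-dimensional comodules and their forgetful functor, so $\mathfrak a\otimes_BV=0$ by Lemma \ref{equiv}. The same argument for the opposite algebra gives $V\otimes_B\mathfrak a=0$. Therefore $\Omega^1_BA=\Omega^1_B\bar A$ and $d\mathfrak a=0$. So $\mathfrak a\subset B$, that is, $\mathfrak a=0$.
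\end{proof}

\begin{remark}
For free algebras, compare the results on localizations at matrix atoms in \cite{FD}. If $kQ[L^{-1}]$ has a representation of some dimension $N\alpha$, then inverting the stable factors of $L$ does not change the spaces $\Rep_{N\alpha}$. So Lemma \ref{rep} gives their stable cohomology for every localization.
\end{remark}

\begin{theorem}\label{karoubi}
Let $A$ be as in \eqref{stable} and $m\geq1$. Then $H^{2m}(DR_BA)=0$, and the classes $\tr\theta_j^{2m-1}$, $1\leq j\leq s$, form a basis of $H^{2m-1}(DR_BA)$.
\end{theorem}

\begin{proof}
These classes are independent by Lemma \ref{rep}, so it is enough to bound the dimensions.

By Lemma \ref{rep}, $\cW(A)$ is an abelian subcategory of the category of pencils, closed under extensions, with $|I|+s$ simple objects. So its $\mathrm{Ext}^1$ is finite-dimensional and right exact, and the coalgebra $C^+$ is hereditary by Lemma \ref{equiv}. A hereditary coalgebra over an algebraically closed field is a cotensor coalgebra over its coradical (\cite{JLMS}). Thus $C^+$ is the graded dual of a tensor algebra $R=T_{R_0}(R_1)$. Here $R_1$ is finite-dimensional and $R_0$ is semisimple with $|I|+s$ simple factors. The projection $C^+\to B$ embeds $B$ in the dual algebra, and by the Wedderburn--Malcev theorem we may assume that $B\subset R_0$.

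The complex \eqref{connes} is the graded dual of the reduced Connes complex of $R$ relative to the separable algebra $B$. So, for $p\geq2$, $H^p(DR_BA)$ is dual to $HC_{p-1}(R)/HC_{p-1}(B)$. The Hochschild homology of $R$ vanishes in degrees $\geq2$, and in positive weight $HC_{p-1}(R)$ embeds in $HH_p(R)$ (see \cite[\S\S1.2, 2.2, 4.1]{Lo} for these facts). Hence $HC_{p-1}(R)=HC_{p-1}(R_0)$ for $p\geq2$. This gives the dimension $s$ for odd $p\geq3$ and the dimension $0$ for even $p$.

It remains to treat $p=1$. A closed element $z\in DR^1_BA=\bigoplus e_iCe_i$ is a trace on $R$ which vanishes on $B$ and factors through a truncation $R'=R/R_{\geq l}$. The element $\tr\theta_j$ is the character of the simple module attached to $L^j$, minus a combination of the characters $e_i$. After subtracting a combination of the $\tr\theta_j$, we may therefore assume that $z$ vanishes on $R_0$. We show that $z$ is then exact.

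Let $L:R'\otimes_BA\to K'\otimes_BA$ be the pencil attached to the left module $R'$. By functoriality, $R'$ acts on $K'$ on the right and $L$ is $R'$-linear. The functor $K\mapsto K'$ is exact, so $K'$ is projective over $R'$ and can be written $K'_0\otimes_{R_0}R'$. Thus $L$ has coefficients in $R'\otimes A$, and its reduction modulo the radical of $R'$ is an invertible map $L_0$ with coefficients in $R_0\otimes A$. Write $L=L_0u$ with $u$ unipotent.

The functional $z$ defines a graded trace $\zeta:R'\otimes\Omega_BA\to DR_BA$ which commutes with $d$. The coaction on $R'$ is given by $\sum e_i\otimes e_i+L^{-1}dL$, which is the canonical element of $R'\otimes R'^*$. Hence
$$z=\zeta(L^{-1}dL)=\zeta(L_0^{-1}dL_0)+d\,\zeta(\log u)=d\,\zeta(\log u).\qedhere$$
\end{proof}

\section{Transitive double Lie algebroids}

Let $A$ be an $\alpha$-separated localization and $P$ a finitely generated projective right $A$-module. The dimension of $P\otimes_AX$ is constant on the connected variety $\Rep_{N\alpha}A$ and additive in $X$. Since representations exist for all large $N$, this dimension is $N\rk P$ for an integer $\rk P$. Separation, applied to an idempotent matrix defining $P$, shows that $\rk P>0$ if $P\neq0$.

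\begin{theorem}\label{structure}
Let $\LL$ be a transitive, finitely generated projective double Lie algebroid over $A$. There are finitely many non-zero finitely generated projective modules $P_a$, $a\in I'$, with the following property. Put
$$S=B\times k^{I'},\qquad\tilde A=\End_A\Big(A\oplus\bigoplus_aP_a\Big),$$
and let $e\in S\subset\tilde A$ be the unit of $B$. Then there is a dg algebra $T_S(U)$, with $U$ finite-dimensional and of degree one, such that
$$\Omega(\LL)\simeq e\,\big(\Omega_S\tilde A*_ST_S(U)\big)\,e$$
as dg algebras containing $A$.
\end{theorem}

\begin{remark}
The proof uses Roiter's correspondence (\cite{Ro}, \cite[\S29]{BW}) between dg tensor algebras generated in degree one and corings with a grouplike element. The reconstruction of a coring from its comodules follows \cite{Br} and \cite{EG}.
\end{remark}

\begin{proof}
The coring attached to $T_A(\LL^*)$ is $\cC=\omega A\oplus\LL^*$, where $\omega$ is grouplike, $\omega a-a\omega=da$, and $\eta\in\LL^*$ has coproduct $\omega\otimes\eta+\eta\otimes\omega-d\eta$. Its right comodules are the modules $M$ with a flat connection $M\to M\otimes_A\LL^*$. Since $\cC$ is projective as a left $A$-module, they form an abelian category, and each of them is the union of its subcomodules which are finitely generated over $A$ (\cite[\S19]{BW}).

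The anchor is a split surjection, so the dual map $\Omega^1_BA\to\LL^*$ has a bimodule retraction. Every comodule $M$ thus has a connection with values in $\Omega^1_BA$. As in \cite{CQ}, this splits $M\otimes_BA\to M$, so $M$ is projective over $A$. In particular, every short exact sequence of comodules splits over $A$.

Let $\mathcal F$ be the abelian category of comodules finitely generated over $A$, and fix a representation $X$ of dimension $N\alpha$. The functor $M\mapsto M\otimes_AX$ on $\mathcal F$ is exact and kills no non-zero object. So $\mathcal F$ has finite lengths and finite-dimensional Hom spaces. The dual functor is represented by $X^*\otimes_A\cC$. This comodule lies in $\mathcal F$, because $\cC$ is a finitely generated bimodule, and it is an injective cogenerator. Hence $\mathcal F$ is equivalent to the category of finite-dimensional right modules over a basic finite-dimensional algebra $R=S\oplus J$ with radical $J$. The equivalence has the form $Y\mapsto Y\otimes_RG$ for some $G\in\mathcal F$.

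The comodules $e_iA$, with connection $d$, are pairwise non-isomorphic because the kernel of $d$ on $A$ is $B$. They are also simple. Indeed, applying the retraction shows that a subcomodule is stable under the universal connection, so by \eqref{descent} it is generated by its intersection with $B$. Let $P_a$, $a\in I'$, be the other simple objects. Then $S=B\times k^{I'}$ and $P:=G/JG=A\oplus\bigoplus P_a$.

Choose an $S$-linear and $A$-linear section of $G\to P$. It induces a map $R\otimes_SP\to G$ which is bijective modulo $J$. This map is bijective, since $J$ is nilpotent and $G$ is flat over $R$.

The evaluation $\Hom^{\cC}(G,M)\otimes_RG\to M$ is bijective for $M\in\mathcal F$, hence for every comodule. Take $M=\cC$ and write $G^\vee=\Hom_A(G,A)$, and similarly for $P$. We find that matrix coefficients give an isomorphism of corings
$$\cC\simeq G^\vee\otimes_RG=P^\vee\otimes_SR^\vee\otimes_SP.$$
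Here $R^\vee=\Hom_S(R,S)$ is the $S$-coring dual to $R$. It has the grouplike element $\epsilon:R\to S$, and so corresponds to a dg algebra $T_S(U)$. The element $\omega$ is the sum of the coefficients of the comodules $e_iA$, so it corresponds to $\sum_{i\in I}e_i\otimes\epsilon\otimes e_i$.

On the other hand, the coring of $\tilde T=\Omega_S\tilde A*_ST_S(U)$ is $\tilde A\otimes_SR^\vee\otimes_S\tilde A$, with grouplike element $1\otimes\epsilon\otimes1$. We have $\tilde Ae=P$, $e\tilde A=P^\vee$, $\tilde Ae\tilde A=\tilde A$ and $de=0$. Hence $e\tilde Te$ is a dg tensor algebra over $A$ whose coring is $(\cC,\omega)$.
\end{proof}

\section{From double to classical}

We can now compare the two cohomologies. We write $H(\LL)=H(DR(\LL))$.

\begin{theorem}\label{main}
Let $A$ be an $\alpha$-separated localization of $kQ$, and let $\LL$ be a transitive, finitely generated projective double Lie algebroid over $A$. Then $H^p(\LL)$ is finite-dimensional for $p>0$, and the morphism of algebras
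$$\Tr:\ \Sym\big(H^{>0}(\LL)\big)\longrightarrow H(\LL_{N\alpha})^{GL_{N\alpha}}$$
is bijective in degrees at most $2N-c$. One can take $c=\max(c_A,\dim U)$, with $U$ as in Theorem \ref{structure}.
\end{theorem}

\begin{proof}
We keep the notation of Theorem \ref{structure}. Extend $\beta=N\alpha$ to a dimension vector $\tilde\beta$ for $S$ by $\tilde\beta_a=N\rk P_a$. All its entries are at least $N$. By Morita equivalence, $Y=\Rep_{\tilde\beta}\tilde A$ is the bundle over $\Rep_\beta A$ of bases of the spaces $P_a\otimes_AX$. It is principal under $G'=\prod_{a\in I'}GL_{\tilde\beta_a}$. Both varieties are smooth and affine, so their algebraic de Rham complexes compute their cohomology.

\smallskip
{\it First step: the map $\Sym H^{>0}(DR_BA)\to H(\Rep_\beta A)$ is bijective in degrees at most $2N-c_A$.}

This follows from Proposition \ref{separated}, Lemma \ref{rep} and Theorem \ref{karoubi}.

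\smallskip
{\it Second step: the same holds for $\Sym H^{>0}(DR_S\tilde A)\to H(Y)$.}

Put $S'=k^{I'}$, $P'=\bigoplus P_a$ and $\Theta=e(\Omega_S\tilde A)e$, so that $\Theta_\natural=DR_S\tilde A$. The algebra $\Theta$ is the tensor algebra over $A$ of its part of degree one, and there is a split exact sequence of bimodules
$$0\to\Omega^1_BA\to\Theta^1\to P'^\vee\otimes_{S'}P'\to0.$$
Filter $\Theta$ by the powers of the ideal generated by $\Omega^1_BA$. The filtration is finite in each degree. For $\xi\in P'^\vee$ and $p\in P'$, write $\xi\vartheta p$ for the class of $\xi\,dp$ in the associated graded algebra. The graded differential vanishes on $\Omega_BA$. Writing $1_{S'}=\sum p_l\xi_l$, we get $d\xi\,dp\equiv-\sum\xi\,dp_l\,\xi_l\,dp$, that is, $d\vartheta=-\vartheta^2$. Hence
$$\operatorname{gr}\big(DR_S\tilde A/DR_BA\big)=(\mathcal E*_{S'}S'[\vartheta])_\natural/\mathcal E_\natural,\qquad\mathcal E=P'\otimes_A\Omega_BA\otimes_AP'^\vee,$$
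where $\mathcal E$ has zero differential.

We have $H(S'[\vartheta])=S'$. By Lemma \ref{free}, the cohomology of this graded complex has the basis $e_a\vartheta^{2m-1}$, $a\in I'$, $m\geq1$. It lies in filtration degree $0$, so it is also the cohomology of $DR_S\tilde A/DR_BA$. Since $H^{2m}(DR_BA)=0$, these classes lift to classes $\gamma_{a,m}$ of $DR_S\tilde A$, and
$$H^{>0}(DR_S\tilde A)=H^{>0}(DR_BA)\oplus\bigoplus_{a,m}k\,\gamma_{a,m}.$$
On a fibre of $Y\to\Rep_\beta A$, the elements of $\Omega^1_BA$ vanish and $\vartheta$ becomes the Maurer--Cartan form of $G'$. So $\Tr\gamma_{a,m}$ restricts to the class of $\tr(g_a^{-1}dg_a)^{2m-1}$. By the Leray--Hirsch theorem, $H(Y)$ is the tensor product of $H(\Rep_\beta A)$ with the exterior algebra on the $\Tr\gamma_{a,m}$, $m\leq\tilde\beta_a$. The other $\gamma_{a,m}$ have degree greater than $2N$, which proves the claim.

\smallskip
{\it Third step: the map of complexes $\Sym(T_S(U)^{>0}_\natural)\to T_S(U)_{\tilde\beta}^{GL_{\tilde\beta}}$ is bijective in degrees at most $2N+1-\dim U$.}

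We use the fundamental theorems of matrix invariants (\cite{Pr}), that is, Schur--Weyl duality at each vertex of $S$. They say that this map is onto and that its kernel is generated by the elements
$$\sum_{\sigma\in\mathfrak S_{b+1}}\operatorname{sgn}(\sigma)\Tr_\sigma(w_0,\dots,w_b).$$
Here the $w_i$ are non-empty words in a basis of $U$, all starting and ending at one vertex, and $b\geq N$ is the entry of $\tilde\beta$ at that vertex. The symbol $\Tr_\sigma$ denotes the product of traces along the cycles of $\sigma$, with the Koszul sign.

This expression is graded symmetric in the $w_i$, and the letters are odd. So it vanishes if two of the $w_i$ are the same word of length one. If it is not zero, at most $\dim U$ of the $w_i$ have length one, and its degree is at least $2(N+1)-\dim U$.

\smallskip
{\it Last step.}

Let $\tilde T=\Omega_S\tilde A*_ST_S(U)$, so that $\Omega(\LL)=e\tilde Te$. Morita equivalence gives $DR(\LL)=\tilde T_\natural$ and $\tilde T_{\tilde\beta}=\mathcal O(Y)\otimes_{A_\beta}\Omega(\LL)_\beta$. Hence $CE(\LL_\beta)^{GL_\beta}=\tilde T_{\tilde\beta}^{GL_{\tilde\beta}}$, and these identifications are compatible with differentials and traces. Since $H(\Omega_S\tilde A)=S$, Lemma \ref{free} gives
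$$H^{>0}(\LL)=H^{>0}(DR_S\tilde A)\oplus H\big(T_S(U)^{>0}_\natural\big),$$
which is finite-dimensional in each degree. Moreover $\tilde T_{\tilde\beta}$ is the tensor product of the de Rham complex of $Y$ with $T_S(U)_{\tilde\beta}$. The group $GL_{\tilde\beta}$ is reductive, and it acts trivially on $H(Y)$ because it is connected. Therefore
$$H(\LL_\beta)^{GL_\beta}=H(Y)\otimes H\big(T_S(U)_{\tilde\beta}^{GL_{\tilde\beta}}\big).$$
The theorem follows from the second and third steps.
\end{proof}

\begin{examples}
1) Let $A=k$. Then $\LL$ is a finite-dimensional associative algebra, not necessarily unital, and $\LL_N=\mathfrak{gl}_N(\LL)$. We recover the Loday--Quillen--Tsygan theorem for such algebras. The third step, applied directly to $T_k(\LL^*)$, gives the range $2N-\dim\LL$.

2) Let $\LL=\Der_BA$. Then the theorem computes the whole de Rham cohomology of $\Rep_{N\alpha}A$ in the stable range. It also applies to the algebroid $\Omega^1_BA$ of a double Poisson bracket with bijective anchor. By Theorem \ref{karoubi}, the double Poisson cohomology then has dimension $s$ in odd degrees and vanishes in positive even degrees. For $s=0$, compare the vanishing theorem of \cite{FV} for path algebras.

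3) Let $A$ be the path algebra of a double quiver in which the elements $1+aa^*$ are inverted (\cite{VdB1}). It is obtained by inverting the pencils $\left(\begin{smallmatrix}e_i&a\\-a^*&e_j\end{smallmatrix}\right)$. These are stable for every $\alpha$, since any non-zero graded subspace of $K$ generates all of $K'$. So $A$ is $\alpha$-separated. The same is true of the group algebra of a free group of finite rank. Over these algebras, the theorem applies to the algebroid of any non-degenerate double quasi-Poisson bracket (\cite{VdB2}).
\end{examples}

\section{Counterexamples}

In this section $B=k$ and $\alpha=1$.

\medskip
{\bf The slope cannot be raised}

Take $A=k[x,x^{-1}]$ and $\LL=\Der_kA$, so that $\Rep_NA=GL_N$. The algebra $\Sym H^{>0}(\LL)$ has one generator in each odd degree, while the generators of $H(GL_N)$ stop in degree $2N-1$. So the trace is not injective in degree $2N+1$.

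\medskip
{\bf The constant depends on the algebra}

Take $A=k[x,(x-1)^{-1},\dots,(x-s)^{-1}]$, $\LL=\Der_kA$ and $N=s-1$. The $s$ forms $d\log\det(X-j)$ are pulled back from the space of characteristic polynomials, which has dimension $s-1$. Their product is zero, so the trace is not injective in degree $s$. Hence $c>s-2$.

\medskip
{\bf Separation cannot be dropped}

\begin{proposition}
The algebra $A=k\langle x,y\rangle[(xy)^{-1}]$ is smooth and $\Rep_NA=GL_N\times GL_N$. For no $N\geq1$ is the map $H^1(DR_kA)\to H^1(\Rep_NA)$ onto.
\end{proposition}

\begin{proof}
Let $\eta=\sum a_i\,db_i$ be closed in $DR_kA$. The reduced contraction with the double derivation $a\mapsto a\otimes1-1\otimes a$ is a map $DR^2_kA\to\Omega^1_kA$ which, up to a global sign, sends $da\,db$ to $d[a,b]$ (\cite{CBEG}). So $\sum[a_i,b_i]$ is a scalar.

Let $A$ act on $k[t]$, with $y$ the multiplication by $t$ and $x$ the backward shift. Let $a\mapsto\bar a$ be the morphism $A\to k[t,t^{-1}]$ given by $\bar x=t^{-1}$, $\bar y=t$. Every commutator $[a,b]$ acts with finite rank and has trace $\operatorname{Res}(\bar a\,d\bar b)$. It is enough to check this on $[x^m,y^l]$, whose trace is $m\delta_{ml}$.

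A scalar of finite rank is zero, so $\operatorname{Res}\sum\bar a_i\,d\bar b_i=0$. Thus $\Tr\eta$ has integral zero along the loop $(X,Y)=(t^{-1},t)$, $|t|=1$. The integral of $d\log\det Y$ along this loop is not zero.
\end{proof}

{\bf Transitivity cannot be dropped}

\begin{proposition}
There is a double Lie algebroid $\LL$, free of rank one over a free algebra, such that for every $N\geq1$ the algebra $H^0(\LL_N)^{GL_N}$ is not generated by the traces of the elements of $H^0(\LL)$.
\end{proposition}

\begin{proof}
Let $A=k\langle x_1,x_2,y_1,y_2\rangle$ and let $\LL$ be the free bimodule on $D$, with
$$\db{D,D}=0,\qquad D(x_i)=0,\qquad D(y_i)=1\otimes x_i.$$
All iterated brackets of generators vanish, so this is a double Lie algebroid. For a combination $f$ of cyclic words we have $df(D)=x_1\partial_{y_1}f+x_2\partial_{y_2}f$, where $\partial$ denotes the cyclic derivative. This vanishes only if both derivatives vanish. So $H^0(\LL)=k\langle x_1,x_2\rangle_\natural$.

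The anchor of $\LL_N$ is generated by the vector fields of the transformations $Y_i\mapsto Y_i+ZX_i$, where $Z$ is a matrix. The polynomial
$$\det X_1\,\det X_2\,\Tr\big(Y_1X_1^{-1}-Y_2X_2^{-1}\big)$$
is invariant under these transformations and under $GL_N$, and it depends on the $Y_i$.
\end{proof}

\end{document}
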